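\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{question}{Question}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\std}{\mathrm{std}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Clasp moves and contact $(+1)$-surgery on fillable Legendrian spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
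We show that in a contact manifold of dimension at least $5$, clasping a Legendrian sphere with itself once makes contact $(+1)$-surgery along it overtwisted. The move preserves Lagrangian fillability, so the standard contact sphere contains Legendrian spheres with oriented exact fillings and overtwisted $(+1)$-surgeries. This cannot happen in dimension $3$, and it answers a question of Avdek-Li-Zhou. We then construct Legendrian spheres that bound both a Lagrangian disk and an exact Lagrangian which is not a disk, disproving a conjecture of the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Context}
Contact $(+1)$-surgery, the inverse of Legendrian surgery, is a basic source of non-fillable contact manifolds. Given a Legendrian sphere $\Lambda$ in a fillable contact manifold $Y$, one would like to read off from $\Lambda$ whether the surgered manifold $Y_{+1}(\Lambda)$ is tight. The two extreme cases are understood. If $\Lambda$ is a stabilized knot or a loose sphere, then $Y_{+1}(\Lambda)$ is overtwisted, by Ozbagci \cite{Ozb} and Casals-Murphy-Presas \cite{CMP}. If $\Lambda$ bounds a Lagrangian disk in a Liouville filling of $Y$, then removing the disk gives a filling of $Y_{+1}(\Lambda)$; see Conway-Etnyre-Tosun \cite{CET}.

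Between these lie the spheres that bound a more complicated exact Lagrangian. In $(S^3,\xi_\std)$, every knot with an oriented exact filling has a tight $(+1)$-surgery. This follows from the Heegaard Floer computations of Lisca-Stipsicz \cite{LS04} and Golla \cite{Gol}; see \cite[Corollary 1.3]{ALZ}. Avdek \cite{Avd} found among these surgeries the first closed tight manifolds that are \emph{algebraically overtwisted}, i.e., have vanishing contact homology. Recently, Avdek-Li-Zhou \cite{ALZ} proved in all dimensions that $S^{2n+1}_{+1}(\Lambda)$ is algebraically overtwisted whenever the Thurston-Bennequin invariant of $\Lambda$ differs from that of the standard unknot. They proposed that both features of the $3$-dimensional picture might persist.

\begin{question}[{\cite[Question 1.4]{ALZ}}]
Let $n\geq 2$, and let $\Lambda\subset(S^{2n+1},\xi_\std)$ be a Lagrangian fillable Legendrian sphere. Must $S^{2n+1}_{+1}(\Lambda)$ be tight?
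\end{question}

\begin{conjecture}[{\cite[Conjecture 1.6]{ALZ}}]
Let $n\geq 2$. If a Legendrian sphere $\Lambda\subset(S^{2n+1},\xi_\std)$ has an exact Lagrangian filling that is not diffeomorphic to a ball, then $S^{2n+1}_{+1}(\Lambda)$ is algebraically overtwisted.
\end{conjecture}

The goal of this paper is to settle both. Specifically, we:
\begin{enumerate}
\item Identify a local clasp move on Legendrian spheres that forces $(+1)$-surgery to be overtwisted in every dimension at least $5$.
\item Show that the move preserves fillability, so that the answer to the question is no.
\item Combine the move with canceling pairs of Lagrangian handles to show that the conjecture is false.
\end{enumerate}

\subsection{Main results}
We first need some language, which is made precise in Section \ref{sec:prelim}. A \emph{meridian} of a Legendrian $A$ is a small standard unknot $B$ that links $A$ once in the standard way. A \emph{self-clasp} of a Legendrian sphere $A$ is a Legendrian connected sum $A\#_\gamma B$ of $A$ with one of its meridians, along any surgery arc $\gamma$. Informally, we extend a finger from $A$ and clasp its tip with a sheet of $A$. If $A$ is the standard unknot, we obtain the connected sum of the two components of the Legendrian Hopf link. Spheres of this kind generalize the right-handed trefoil, and are familiar from \cite{BST,Ekh}.

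\subsubsection{Overtwisted surgeries}
Our main theorem holds in an arbitrary contact manifold.

\begin{theorem}\label{thm:main}
Let $(Y,\xi)$ be a connected contact manifold of dimension $2n+1\geq 5$, and let $A\subset Y$ be a Legendrian sphere.
\begin{enumerate}
\item For every self-clasp $\Lambda$ of $A$, and every parametrization of $\Lambda$, the contact manifold $Y_{+1}(\Lambda)$ is overtwisted.\label{part:ot}
\item There is a self-clasp $\Lambda$, agreeing with $A$ outside of a Darboux ball, and an exact Lagrangian cobordism from $A$ to $\Lambda$ that is diffeomorphic to $(S^n\times[0,1])\#(S^1\times S^n)$ and has Maslov index zero along the $S^1$-factor.\label{part:cob}
\end{enumerate}
\end{theorem}

Taking $A$ to be the standard unknot answers the question.

\begin{corollary}\label{cor:question}
For every $n\geq 2$ there is a Legendrian sphere $\Lambda\subset(S^{2n+1},\xi_\std)$ such that $S^{2n+1}_{+1}(\Lambda)$ is overtwisted, although $\Lambda$ has an exact, oriented, spin Lagrangian filling with vanishing Maslov class. The filling is diffeomorphic to the complement of a ball in $S^1\times S^n$.
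\end{corollary}

\begin{remark}
Fillable Legendrians are not loose \cite{Mur}, so looseness of $\Lambda$ is not necessary for $S^{2n+1}_{+1}(\Lambda)$ to be overtwisted. Moreover, when $n$ is even, all Legendrian spheres in $S^{2n+1}$ have the same Thurston-Bennequin invariant. The vanishing theorem of \cite{ALZ} then does not apply, and even the vanishing of contact homology in Corollary \ref{cor:question} does not follow from it.
\end{remark}

The idea behind Theorem \ref{thm:main} comes from the bypass moves of Breen-Christian \cite{BC}. They realize a clasp by a smoothly canceling pair of handles, and show that a clasp can be combined with handleslides to create or remove a stabilization. We use this exchange of clasps for stabilizations, with the slide taking place over the $(+1)$-surgery. The standard unknot in $Y_{+1}(\Lambda)$ can be drawn in $Y$ as a pushoff of $\Lambda$ that is clasped with $\Lambda$. When $\Lambda$ is a self-clasp, this pushoff clasps $\Lambda$ in additional places. In dimension at least $5$, one of these clasps can be isolated from the rest, and a single handleslide turns it into a zigzag. The unknot is therefore loose, which characterizes overtwistedness \cite{CMP}. We prove the local statements we need directly, and do not rely on the theorems of \cite{BC}.

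\subsubsection{Fillable surgeries}
The spheres of Corollary \ref{cor:question} satisfy the conjecture. Nevertheless, they can be used to refute it.

\begin{theorem}\label{thm:conj}
For every $n\geq 2$ there is a Legendrian sphere $\Lambda\subset(S^{2n+1},\xi_\std)$ that bounds both a Lagrangian disk and an exact Lagrangian $L$ with $b_1(L)=2$. In particular, $S^{2n+1}_{+1}(\Lambda)$ is Liouville fillable and is not algebraically overtwisted. When $n$ is even, $L$ can be chosen to have vanishing Maslov class and to be diffeomorphic to the complement of a ball in $(S^1\times S^n)\#(S^1\times S^n)$.
\end{theorem}

For odd $n$ our filling $L$ is non-orientable. In all dimensions, $L$ is diffeomorphic to a filling of a twice self-clasped unknot, whose surgery is overtwisted. Thus the same manifold occurs as a filling in both of the extreme cases.

Legendrian spheres with topologically distinct fillings were constructed by Cao-Gallup-Hayden-Sabloff \cite{CGHS}. To arrange that one of the fillings is a disk, we use the following.

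\begin{proposition}\label{prop:amalgam}
Let $n\geq 2$, and let $\Lambda_1,\Lambda_2\subset(S^{2n+1},\xi_\std)$ be formally Legendrian isotopic spheres. There is a Legendrian sphere $\Lambda\subset(S^{2n+1},\xi_\std)$ together with exact Lagrangian concordances from $\Lambda_1$ to $\Lambda$ and from $\Lambda_2$ to $\Lambda$.
\end{proposition}

Amalgamating two objects over a common flexible one is an idea of Lazarev \cite{Laz}, and Proposition \ref{prop:amalgam} is a version of his construction of maximal Weinstein domains. We give a proof by Legendrian ambient surgery, which leaves the ambient contact manifold unchanged. As in the destabilizing move of \cite{BC}, the point is to undo a stabilization using a canceling pair of handles.

The fillings in Corollary \ref{cor:question} have infinite fundamental group, which leaves the following.

\begin{problem}
Determine the manifolds $L$ for which every Legendrian sphere with an exact filling diffeomorphic to $L$ has a tight $(+1)$-surgery. In particular, can $L$ be simply connected in Corollary \ref{cor:question}?
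\end{problem}

\subsection{Organization}
In Section \ref{sec:prelim} we fix local models and recall the results that we use. In Section \ref{sec:clasp} we prove Theorem \ref{thm:main}. In Section \ref{sec:conc} we prove Proposition \ref{prop:amalgam} and deduce Theorem \ref{thm:conj}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq 2$ and $\R^{2n+1}=J^1\R^n$ carries the contact form $dz-p\,dx$. Small contact isotopies suffice to make an isotropic submanifold transverse to a given smooth map, and we refer to such perturbations as \emph{general position}. For instance, an isotropic arc in general position misses a given set of dimension $n+1$, because $n+2<2n+1$.

\subsection{Meridians and clasped pushoffs}\label{subsec:meridians}
A front that is invariant under rotations of $x$ is \emph{spun}, and is determined by its \emph{profile} in the $(|x|,z)$-half-plane. A \emph{saucer} is a spun front consisting of two graphs over a disk that meet only along a cusp edge over the boundary. It represents the standard unknot. We write
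\[
W=\left\{x=\sin t\;\theta,\quad p=-3\sin t\cos t\;\theta,\quad z=\cos^3t\right\},\qquad t\in[0,\pi],\ \theta\in S^{n-1},
\]
for the saucer with front $z=\pm(1-|x|^2)^{3/2}$. Note that $|p|\leq 3/2$ on $W$.

\begin{definition}
Let $A$ be a Legendrian. A \textbf{meridian} of $A$ is the sphere $W$ in a Darboux chart in which $A$ is the fiber $\{x=0,\,z=0\}$.
\end{definition}

The dilations $(x,p,z)\mapsto(cx,cp,c^2z)$ preserve the fiber. Thus, up to isotopy in the complement of $A$, a meridian can be made arbitrarily small, or equivalently the chart arbitrarily large. The isotopy class depends only on the component of $A$ that is being linked.

We will also use charts in which $A$ is the zero section. The coordinates
\[
X=4x-p,\qquad P=x,\qquad Z=z-x\cdot p+2|x|^2
\]
satisfy $dZ-P\,dX=dz-p\,dx$, and they take the fiber to the zero section. On $W$ we have $X=\sin t\,(4+3\cos t)\,\theta$ and $P=\sin t\;\theta$. Hence $W$ becomes a saucer whose two sheets increase with the radius, starting from heights $-1$ and $1$. In particular, it satisfies:
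\begin{enumerate}
\item[($*$)] the lower sheet is negative at the center and has positive radial derivative elsewhere, while the cusp edge and the upper sheet lie at positive height.
\end{enumerate}
Saucers satisfying ($*$) are disjoint from the zero section and form a connected family. So all of them are meridians of the zero section.

\begin{definition}
Let $\Lambda$ be a Legendrian sphere. A \textbf{clasped pushoff} $\wh\Lambda$ is the $1$-jet graph, in a standard neighborhood of $\Lambda$, of a small function $h\colon\Lambda\to\R$ such that $0$ is a regular value and $\{h\leq0\}$ is a closed $n$-disk.
\end{definition}

Any two embedded $n$-disks in $\Lambda$ are isotopic as subsets, and the admissible functions with a given sublevel set form a convex set. Therefore $\wh\Lambda$ is unique up to Legendrian isotopy in a punctured neighborhood of $\Lambda$. If a contact Hamiltonian restricts to an admissible function on $\Lambda$, then its flow takes $\Lambda$ to a clasped pushoff for all small positive times.

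We often use the flow of the Hamiltonian $x_j$, which is the shear
\[
\sigma^j_t(x,p,z)=(x,\,p+te_j,\,z+tx_j).
\]

\begin{lemma}\label{lem:shear}
Let $K$ have front $z=\pm g(x)$, where $g\geq 0$, $\nabla g=0$ along $\{g=0\}$, and $x_j\partial_jg\leq0$. Then $\sigma^j_t(K)\cap K=\emptyset$ for all $t>0$.
\end{lemma}

\begin{proof}
A sheet and its own image have different slopes at every $x$. An intersection of opposite sheets requires $\pm2g=tx_j$ and $\pm2\nabla g=te_j$, with the same sign. Then $g=x_j\partial_jg\leq0$, so $g=0$ and $\nabla g=0$. This contradicts $t>0$.
\end{proof}

\subsection{Legendrian ambient surgery}\label{subsec:ambient}
We recall the construction of Dimitroglou Rizell \cite[\S 4]{DR}; see also \cite{BST}. For $1\leq i\leq n$, write $x=(x',x'')\in\R^i\times\R^{n-i}$ and consider the fronts
\begin{equation}\label{eq:handle}
z=\pm f_s^{3/2},\qquad f_s(x)=|x'|^2-|x''|^2-\delta+s\,\chi(|x|),\qquad 0\leq s\leq2\delta.
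\end{equation}
Here $\chi$ is a non-increasing cutoff function equal to $1$ near $0$, and $\delta>0$ is small. The corresponding Legendrian is smooth except at the origin when $s=\delta$. Passing from $s=0$ to $s=2\delta$ \emph{attaches an $i$-handle}. The \emph{core} of the handle is the isotropic disk $\{|x'|^2\leq\delta,\ x''=p=z=0\}$, and its \emph{belt sphere} is the slice $\{x'=0\}$ of the new Legendrian. We use the following facts.
\begin{enumerate}
\item The result is determined, up to Legendrian isotopy, by the core together with a Lagrangian framing of its conformal symplectic normal bundle.
\item The handle can be attached inside any neighborhood of the core. Making it thinner changes the result by an isotopy supported in that neighborhood.
\item The trace of the attachment is an exact Lagrangian cobordism. The same holds for a Legendrian isotopy and for the birth of a split standard unknot, and concatenations of these cobordisms are exact.
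\end{enumerate}

When $i=1$ we call the framed core a \emph{surgery arc}. If the arc $\gamma$ joins distinct components $K_1$ and $K_2$, the result is the connected sum $K_1\#_\gamma K_2$. Since $n\geq2$, the framing of an arc can be twisted by any loop in the Lagrangian Grassmannian of $\R^{2n-2}$. Thus the Maslov index of a loop that runs once over the handle can be given any integer value.

\subsection{Looseness}\label{subsec:loose}
We refer to \cite{Mur,CE} for loose charts and formal Legendrian embeddings, and use the following results.
\begin{enumerate}
\item[(L1)] A Legendrian whose front contains a zigzag spun along $S^{n-1}$, with no other sheets passing through the zigzag, is loose \cite[\S 2.1]{CMP}.
\item[(L2)] Connected loose Legendrian embeddings that are formally isotopic are Legendrian isotopic. A formal Legendrian embedding that is genuine near a closed subset with nonempty connected complement is formally isotopic, relative to that subset, to a $C^0$-close Legendrian embedding with a loose chart away from the subset \cite{Mur}, \cite[Chapter 7]{CE}.
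\item[(L3)] A contact manifold of dimension at least $5$ is overtwisted if and only if its standard Legendrian unknot is loose \cite[Theorem 1.1]{CMP}.
\end{enumerate}

The next lemma is well known.

\begin{lemma}\label{lem:loose_sum}
If a connected Legendrian $K_1$ is loose in the complement of a connected Legendrian $K_2$, then $K_1\#_\gamma K_2$ is loose for every surgery arc $\gamma$.
\end{lemma}

\begin{proof}
Take a loose chart for $K_1$ that is a ball disjoint from $K_2$, and slide the foot of $\gamma$ along $K_1$ until it leaves the ball. There is a smooth isotopy of $\gamma$, fixed near its ends, that pushes it off the ball. We may assume that this isotopy avoids $K_1\cup K_2$, because $2+n<2n+1$. By the $h$-principle for subcritical isotropic embeddings \cite[Chapter 7]{CE}, it can be $C^0$-approximated by an isotopy of isotropic arcs, which carries the framing along. A thin handle attached along the new arc misses the loose chart.
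\end{proof}

\subsection{Contact $(+1)$-surgery}\label{subsec:surgery}
We use the standard Weinstein handle model. On $\R^{n+1}_a\times\R^{n+1}_b$, the form
\[
\lambda=2a\,db+b\,da
\]
has Liouville flow $(a,b)\mapsto(e^{2t}a,e^{-t}b)$. The hypersurface $Y_+=\{|a|=1\}$ contains the belt sphere $\{b=0\}$, and $Y_-=\{|b|=1\}$ contains the attaching sphere $\Lambda^*=\{a=0\}$. The Liouville flow identifies the complements of these two spheres. The coordinates
\begin{equation}\label{eq:jet}
q=a,\qquad p=b-(a\cdot b)\,a,\qquad z=2\,a\cdot b
\end{equation}
identify $(Y_+,\lambda)$ with $(J^1S^n,\,dz-p\,dq)$, and the belt sphere with the zero section.

Given a parametrized Legendrian sphere $\Lambda\subset Y$, identify a neighborhood of $\Lambda$ with a neighborhood of the belt sphere. Then $Y_{+1}(\Lambda)$ is obtained by gluing a neighborhood of $\Lambda^*\subset Y_-$ to $Y\setminus\Lambda$ using the Liouville flow. In particular,
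\[
Y_{+1}(\Lambda)\setminus\Lambda^*=Y\setminus\Lambda .
\]
For a neighborhood $N$ of $\Lambda$, we write $N_{+1}=(N\setminus\Lambda)\cup\Lambda^*\subset Y_{+1}(\Lambda)$.

Suppose that $\Lambda$ bounds a Lagrangian disk in a Liouville filling of $Y$. After adding an exact form to the Liouville form, a neighborhood of the disk agrees with a neighborhood of the cocore $\{b=0\}$. The complement of a smaller neighborhood is then a Liouville filling of $Y_{+1}(\Lambda)$; compare \cite{CET,EGL}. Such a filling induces an augmentation, so the contact homology of $Y_{+1}(\Lambda)$ is nonzero \cite{Par}.

\section{Clasp moves and overtwistedness}\label{sec:clasp}

In this section we prove Theorem \ref{thm:main}. In Section \ref{subsec:slides} we follow two Legendrians through the surgery and obtain a criterion for overtwistedness. In Section \ref{subsec:isolate} we verify the criterion for self-clasps, and in Section \ref{subsec:cob} we construct the cobordism.

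\subsection{Pushoffs and meridians after surgery}\label{subsec:slides}
The next two propositions are instances of the handleslides of Ding-Geiges \cite{DG} and Casals-Murphy \cite{CM}; see also \cite[\S 2.2]{BC}. Since the sign of the surgery is essential, we compute in the model. Write $e=(1,0,\dots,0)\in\R^{n+1}$, $a=(a_0,a')$ and $b=(b_0,b')$.

\begin{proposition}\label{prop:unknot}
A clasped pushoff $\wh\Lambda$ is a standard Legendrian unknot in $Y_{+1}(\Lambda)$.
\end{proposition}

\begin{proof}
By uniqueness of clasped pushoffs, we may take $h(q)=\ve\,q\cdot e$. Write $q=(\cos t,\sin t\;\theta)$. By \eqref{eq:jet}, the sphere $\wh\Lambda\subset Y_+$ is given by
\[
a=q,\qquad b=\ve\left(e-\tfrac12\cos t\;q\right).
\]
In particular, $b_0=\ve(1-\frac12\cos^2t)>0$. The Liouville flow identifies $Y_-\cap\{b_0>0\}$ with the hyperplane $\{b_0=1\}$, on which
\[
\lambda=d(a_0+2a'\cdot b')-b'\,da'.
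\]
Thus the hyperplane is a copy of $J^1\R^n$, with base coordinate $a'$ and momentum $b'$. Flowing $\wh\Lambda$ to it replaces $(a,b)$ by $(b_0^2a,\,b/b_0)$, and gives
\[
a'=\ve^2\left(1-\tfrac12\cos^2t\right)^2\sin t\;\theta,\qquad b'=-\frac{\cos t\sin t}{2-\cos^2t}\;\theta .
\]
The radius $|a'|$ is symmetric about $t=\pi/2$, where it has its only critical point, a nondegenerate maximum. The radial slope is negative for $t<\pi/2$ and positive for $t>\pi/2$. Hence the front is a saucer. It lies in a box on which $|b'|<1$ and $|a|=O(\ve^2)$. For small $\ve$, this box is a Darboux ball in the neighborhood of $\Lambda^*$ that was glued in.
\end{proof}

\begin{proposition}\label{prop:meridian}
Let $N$ be a neighborhood of $\Lambda$. A small meridian of $\Lambda$ is loose in $N_{+1}$.
\end{proposition}

\begin{proof}
Fix a small $\rho_0>0$. For $|s|\ll\rho_0^2$, consider the Legendrian disks
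\[
D_s=\{b=e,\ a=se+v\;:\;v\perp e,\ |v|\leq\rho_0^2\}\subset Y_- .
\]
They form an isotopy that crosses $\Lambda^*$ once, at $s=0$. The Liouville flow takes $(a,e)$ to $(a/|a|,\,|a|^{1/2}e)\in Y_+=J^1S^n$. The images are spun about the axis through $\pm e$. Let $\vartheta\in[0,\pi]$ be the distance in $S^n$ from $-e$, and let $\rho$ be its conjugate momentum. By \eqref{eq:jet}, the image of $D_0\setminus\Lambda^*$ is $\{\vartheta=\pi/2,\ z=0,\ 0<\rho\leq\rho_0\}$. For $s\neq0$, the image of $D_s$ is given by
\[
z=2\,\mathrm{sgn}(s)\sqrt{|s\cos\vartheta|},\qquad \rho=\frac{\sqrt{|s|}\,\sin\vartheta}{\sqrt{|\cos\vartheta|}},
\]
where $\vartheta<\pi/2$ if $s<0$, and $\vartheta>\pi/2$ if $s>0$.

Now change coordinates near $\Lambda$ by the contact lift of the time-one geodesic flow. This map fixes $\Lambda$ pointwise, and it acts on profiles by
\[
(\vartheta,\rho,z)\mapsto\left(\vartheta+\rho,\ \rho,\ z+\tfrac12\rho^2\right).
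\]
The profiles of the fronts become the following.
\begin{itemize}
\item For $s=0$, the graph of $\frac12(\vartheta-\frac\pi2)^2$ over $(\frac\pi2,\frac\pi2+\rho_0]$.
\item For $s<0$, the graph of an increasing function that is negative at $\vartheta=0$.
\item For $s>0$, a curve at positive height that starts at $\vartheta=\pi$, runs to the left, passes through a single cusp, and returns to the right above its first branch.
\end{itemize}
To check the last item, put $\beta=\pi-\vartheta$ in the old coordinates. Then
\[
\frac{d\rho}{d\beta}=\frac{\sqrt s\,(1+\cos^2\beta)}{2\cos^{3/2}\beta}
\]
is increasing and passes through $1$ exactly once. This gives a single cusp. The slope $\rho$ increases along the curve, so the second branch lies above the first.

Near its boundary, $D_s$ is $C^\infty$-close to $D_0$, so we may adjust it to agree with $D_0$ there. We close up all of the profiles by the same arc, which passes through a right-pointing cusp and returns to $\vartheta=0$ above everything else. For small $\rho_0$, this produces a Legendrian isotopy of spheres $m_s\subset N_{+1}$. When $s<0$, the front of $m_s$ satisfies ($*$), so $m_s$ is a meridian of $\Lambda$. When $s>0$, the profile has a left-pointing cusp, a right-pointing cusp, and no crossings. It is a zigzag, so $m_s$ is loose by (L1).
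\end{proof}

\begin{corollary}\label{cor:criterion}
Suppose that $\wh\Lambda$ is Legendrian isotopic in $Y\setminus\Lambda$ to a connected sum $K\# m$, where $K$ is connected and $m$ is a small meridian in a neighborhood of $\Lambda$ disjoint from $K$. Then $Y_{+1}(\Lambda)$ is overtwisted.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:meridian}, $m$ is loose in $Y_{+1}(\Lambda)\setminus K$. By Lemma \ref{lem:loose_sum}, $K\#m$ is loose in $Y_{+1}(\Lambda)$. It is a standard unknot by Proposition \ref{prop:unknot}, so (L3) applies.
\end{proof}

\subsection{Isolating a clasp}\label{subsec:isolate}
We first show that clasped pushoffs are compatible with connected sums.

\begin{lemma}\label{lem:sum}
Let $A$ and $B$ be disjoint Legendrian spheres, and let $\Lambda=A\#_\gamma B$. Up to Legendrian isotopy, the link $\Lambda\cup\wh\Lambda$ is obtained from the link $A\cup B\cup\wh A\cup\wh B$ by attaching a $1$-handle from $A$ to $B$ and a $1$-handle from $\wh A$ to $\wh B$, along disjoint surgery arcs.
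\end{lemma}

\begin{proof}
Work in the chart \eqref{eq:handle} with $i=1$, and let $\Lambda_s$ be the corresponding family, from $\Lambda_0=A\cup B$ to $\Lambda_{2\delta}=\Lambda$. Each of $A$ and $B$ meets the chart in a disk, which the hyperplane $\{x_n=0\}$ cuts transversely into two half-disks. We can therefore choose a contact Hamiltonian $H$ that equals $x_n$ in the chart, and whose restrictions to $A$ and to $B$ have $0$ as a regular value and a disk as sublevel set. On $\Lambda$, the set $\{H\leq0\}$ is the boundary connected sum of these two disks, so it is again a disk. Thus, for small $t>0$, the flow $\phi_t$ of $H$ takes $A$, $B$ and $\Lambda$ to clasped pushoffs.

The family $\Lambda_s$ is constant outside a compact subset of the chart, near which $\phi_t$ is the shear $\sigma^n_t$. Since $n\geq2$, the coordinate $x_n$ is one of the $x''$-coordinates, and so $x_n\partial_nf_s\leq0$. By Lemma \ref{lem:shear}, for one small $t$ we have $\phi_t(\Lambda_s)\cap\Lambda_s=\emptyset$ for all $s$, including the singular value $s=\delta$. Hence $\Lambda_s\cup\phi_t(\Lambda_s)$ changes by a Legendrian isotopy, except at $s=\delta$. At that moment two $1$-handles are attached, at the origin and at its image under $\phi_t$.
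\end{proof}

When $B$ is a meridian of $A$, the sphere $\wh B$ links both $A$ and $\wh A$. The next lemma separates these two clasps.

\begin{lemma}\label{lem:split}
Let $B$ be a meridian of a Legendrian sphere $A$. For a suitable choice of clasped pushoffs, $\wh B$ is Legendrian isotopic in the complement of $A\cup\wh A\cup B$ to a connected sum $m\#m'$. Here $m$ is a meridian of $A$ in a Darboux box that is disjoint from $\wh A\cup B\cup m'$.
\end{lemma}

\begin{proof}
Take a large chart in which $A$ is the fiber over $(x,z)=(0,0)$ and $B=W$. We push off the two spheres in different directions.

The vector field $\partial_{x_n}$ has Hamiltonian $-p_n$, whose zero set on the fiber is regular. Extending this Hamiltonian over the rest of $A$, we may assume that $\wh A$ meets the chart in the fiber over $(\ve e_n,0)$, for a small $\ve>0$. The function $x_1$ has a regular zero set on $W$ that bounds a hemisphere. So we may take $\wh B=\sigma^1_t(W)$ for a small $t>0$.

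Both fibers lie over $\{x_1=0\}$, so the shears $\sigma^1_t$ preserve them. By Lemma \ref{lem:shear}, $\sigma^1_t(W)$ is disjoint from $W$ for every $t>0$. Increasing $t$ therefore isotopes $\wh B$ to $\sigma^1_4(W)$ in the complement of $A\cup\wh A\cup B$.

Next consider the following isotopy of $W$. First dilate it until its radius is $2\ve$. Then deform its front, through fronts of the form $z=\pm g(x)$ with $g(0)>0$ and $g(\ve e_n)>0$, to a dumbbell. The dumbbell consists of two saucers of radius $\ve/4$, centered at $0$ and at $\ve e_n$, joined by a $1$-handle along the segment between them. The isotopy avoids both fibers, because the two points $(0,0)$ and $(\ve e_n,0)$ remain strictly between the sheets of the front. The second stage can be taken to be a dilation of a fixed deformation, so its slopes are $O(\ve)$. Hence the whole isotopy takes place in $\{|p|\leq3/2\}$.

Apply $\sigma^1_4$ to this isotopy. The result is an isotopy of $\sigma^1_4(W)$ that avoids both fibers and lies in $\{p_1\geq5/2\}$, so it also avoids $B$. Let $m$ and $m'$ be the images of the saucers centered at $0$ and $\ve e_n$. The required box is the image under $\sigma^1_4$ of a box with $|x|<\ve/2$ and $|p|<1$.
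\end{proof}

\begin{proof}[Proof of \eqref{part:ot} of Theorem \ref{thm:main}]
Let $\Lambda=A\#_\gamma B$, where $B$ is a meridian of $A$. Legendrian isotopies of links extend to ambient contact isotopies, which carry surgery arcs along and do not affect the contactomorphism type of the surgery. By Lemmas \ref{lem:sum} and \ref{lem:split}, we may therefore assume that
\[
\Lambda=A\#_\gamma B,\qquad \wh\Lambda=\wh A\#_{\gamma'}(m'\#_{\gamma''}m)
\]
for three disjoint surgery arcs, where $\gamma$ has been replaced by its image under the isotopy. Slide the foot of $\gamma'$ along the sphere $m'\#m$ until it lies on $m'$. Then
\[
\wh\Lambda=K\#_{\gamma''}m,\qquad\text{where } K=\wh A\#_{\gamma'}m'.
\]

Let $o\in A$ be the center of the box in Lemma \ref{lem:split}. Contract $m$ toward $o$ by the dilations of the box. The contracting spheres avoid $A\cup B\cup\wh A\cup m'$, and they sweep out a cone of dimension $n+1$ with vertex $o$. By general position, we may assume that $\gamma$ and $\gamma'$ miss this cone, including its vertex. The same is then true of sufficiently thin handles attached along $\gamma$ and $\gamma'$.

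Thus $m$ is isotopic, in the complement of $\Lambda\cup K$, to an arbitrarily small meridian of $\Lambda$ at $o$. We carry $\gamma''$ along this isotopy. The hypothesis of Corollary \ref{cor:criterion} now holds, so $Y_{+1}(\Lambda)$ is overtwisted. No step depended on the parametrization of $\Lambda$.
\end{proof}

\begin{remark}
When $n=1$, the cone swept out by $m$ is a disk in a $3$-manifold, and the arcs need not avoid it. Some step must fail in that dimension, since $(+1)$-surgery on the right-handed trefoil with maximal Thurston-Bennequin invariant is tight. Local configurations that force overtwistedness in dimension $3$ were found by Lisca-Stipsicz \cite{LS06}, and they come with a parity condition on the rest of the knot. Theorem \ref{thm:main} needs no such condition.
\end{remark}

\subsection{Self-clasps preserve fillability}\label{subsec:cob}
It remains to construct the cobordism.

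\begin{proof}[Proof of \eqref{part:cob} of Theorem \ref{thm:main}]
Work in a chart in which $A$ is the zero section, and $B$ is a saucer satisfying ($*$) whose two sheets increase with the radius. Near the center, the lower sheet of $B$ lies below $A$. We can therefore lower the upper sheet near the center until it almost touches $A$. These two sheets then look like the result of attaching an $n$-handle as in \eqref{eq:handle}. Let $A^\flat$ be the Legendrian obtained by removing this handle, so that the two sheets are joined by a small spherical cusp edge.

The profile of $A^\flat$ starts on the axis and rises along the lower sheet of $B$, crossing $\{z=0\}$ once. It passes through a right-pointing cusp and returns along the upper sheet of $B$. It then passes through a left-pointing cusp and leaves the chart along $\{z=0\}$. The first and third branches cross once, and the second lies above both. This is the result of a Reidemeister I move performed away from the axis. Undoing the move leaves the graph of a compactly supported function, so $A^\flat$ is Legendrian isotopic to $A$.

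We obtain an exact cobordism from $A$ to $A\cup B$, consisting of an isotopy and an $n$-handle attached along a trivial $(n-1)$-sphere. Follow it by a $1$-handle joining $A$ to $B$ inside the chart. The two handles add a summand that is an $S^n$-bundle over $S^1$, which is trivial if the Maslov index along $S^1$ is even and non-orientable if it is odd. By Section \ref{subsec:ambient}, we can choose the framing of the arc so that this index is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Apply Theorem \ref{thm:main} to the standard unknot $A\subset S^{2n+1}$, and concatenate the cobordism with the standard Lagrangian disk bounded by $A$.
\end{proof}

\section{Amalgamating Lagrangian concordances}\label{sec:conc}

In this section we prove Proposition \ref{prop:amalgam} and Theorem \ref{thm:conj}. We work in $\R^{2n+1}\subset S^{2n+1}$.

\subsection{Undoing a stabilization by a canceling pair}
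By a \emph{canceling pair} on a Legendrian we mean an $(n-1)$-handle followed by an $n$-handle, such that the attaching sphere of the second meets the belt circle of the first transversely in one point. The trace of a canceling pair is diffeomorphic to a product, so it is an exact Lagrangian concordance.

\begin{lemma}\label{lem:pair}
There is a loose Legendrian sphere $Z\subset\R^{2n+1}$ with a canceling pair that transforms $Z$ into a connected sum $U$ of two split standard unknots.
\end{lemma}

\begin{proof}
We build the concordance from the top down. Stack two saucers, one above the other, and join the two middle sheets by a spherical cusp edge $\Sigma\cong S^{n-1}$. The resulting sphere $S$ contains a spun zigzag, and attaching an $n$-handle along $\Sigma$ recovers the two saucers.

Attach a $1$-handle to $S$ that joins the two components of $S\setminus\Sigma$, along an arc that avoids a loose chart and the core of the $n$-handle. Call the result $T$. It is loose, and attaching the $n$-handle to $T$ gives a sphere $U$ as in the statement. Let $\ell\subset T$ be an embedded loop that runs once over the $1$-handle and crosses $\Sigma$ once. We choose the framing of the arc so that $\ell$ has Maslov index zero. In particular, $\ell$ has a neighborhood $\nu\cong S^1\times D^{n-1}$.

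We claim that after a Legendrian isotopy, $\ell$ is the belt circle of an $(n-1)$-handle. Fix a Darboux box $\B$ containing the model \eqref{eq:handle} with $i=n-1$ and $s=2\delta$. The model meets $\B$ in a copy of $S^1\times D^{n-1}$. Its core circle has Maslov index zero, since it bounds a disk in the Lagrangian handle. By general position, there is a smooth embedding $f\colon T\to\R^{2n+1}$ that takes $\nu$ onto the model and the rest of $T$ into the complement of $\B$.

Any two embeddings of a closed connected $n$-manifold in $\R^{2n+1}$ are isotopic when $n\geq2$ \cite{Wu}. So $f$ inherits a formal Legendrian structure that is formally isotopic to $T$. The Stiefel manifold of $n$-frames in $\R^{2n+1}$ is $n$-connected, hence $2$-connected. It follows that formal Legendrian structures on $f|_\nu$ are classified by $\pi_1U(n)=\Z$, that is, by the Maslov index of $\ell$. We may thus deform the formal structure to agree with the genuine one near $\nu$. By (L2), $f$ is formally isotopic relative to $\nu$ to a Legendrian $T'$ that meets $\B$ in the model and has a loose chart outside of $\B$. By (L2) again, $T'$ is Legendrian isotopic to $T$ as a parametrized submanifold. This proves the claim.

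Let $Z$ be obtained from $T'$ by removing the $(n-1)$-handle inside $\B$. It is loose, since the loose chart is unaffected. Carrying the $n$-handle along the isotopy from $T$ to $T'$ gives a canceling pair from $Z$ to $U$. In particular, $Z$ is a sphere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:amalgam}]
We may assume that $\Lambda_1$ and $\Lambda_2$ agree near a point. We may also assume that the formal isotopy between them is constant near that point and avoids a small adjacent ball. Place $Z$ and its canceling pair in this ball, and form the same connected sum $\Lambda_i\#Z$ for $i=1,2$, along an arc that avoids the pair. The two sums are formally isotopic, and they are loose by Lemma \ref{lem:loose_sum}. By (L2), they are Legendrian isotopic to a single sphere $Z_0$.

Thus $Z_0$ carries two canceling pairs, the $i$th of which transforms it into $\Lambda_i\#U$. Let $E_i$ and $\Delta_i$ be the cores of the $(n-1)$-handle and the $n$-handle of the $i$th pair. We will make the two pairs disjoint. We are free to move each pair separately, as this does not change the result of attaching that pair alone.

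\vspace{2mm}
\noindent\emph{Step 1: The feet.} The $i$th pair meets $Z_0$ inside a disk, namely the summand $Z$. Two disks in a sphere can be separated by an isotopy, and an isotopy of $Z_0$ along itself extends to an ambient contact isotopy. Moving the second pair by this isotopy makes the two disks disjoint.

\vspace{2mm}
\noindent\emph{Step 2: The $(n-1)$-handles.} By general position, $E_1$ and $E_2$ are disjoint. Attach the two handles inside disjoint neighborhoods $N_i$ of $E_i$. By general position again, $\Delta_1$ misses $E_2$ and $\Delta_2$ misses $E_1$. Now make the $i$th handle thinner by an isotopy supported in $N_i$, carrying only $\Delta_i$ along. This does not change $\Delta_1\cap N_2$ or $\Delta_2\cap N_1$. So once the handles are thin enough, the region in which each of them is attached misses the $n$-disk of the other pair.

\vspace{2mm}
\noindent\emph{Step 3: The $n$-handles.} The disks $\Delta_1$ and $\Delta_2$ have disjoint boundaries and dimension $n$. A final small perturbation makes them disjoint, and we attach the $n$-handles in disjoint neighborhoods.

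\vspace{2mm}
The two pairs can now be attached in either order, with the same result $\Lambda$. Attaching the $i$th pair first gives $\Lambda_i\#U$, and the remaining pair is a concordance from $\Lambda_i\#U$ to $\Lambda$. Finally, there is a concordance from $\Lambda_i$ to $\Lambda_i\#U$, given by the births of two split unknots followed by two $1$-handles.
\end{proof}

\subsection{Spheres with two kinds of fillings}
We apply Proposition \ref{prop:amalgam} to a sphere with two self-clasps that cancel formally.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Let $A$ be the standard unknot, and let
\[
\Lambda_2=A\#B_1\#B_2
\]
be obtained by performing the construction of Section \ref{subsec:cob} in two disjoint charts. If $n$ is even, choose both arcs so that the new loops have Maslov index $0$. If $n$ is odd, choose the indices to be $0$ and $1$. Then $\Lambda_2$ bounds an exact Lagrangian $L$, which is the complement of a ball in the connected sum of two $S^n$-bundles over $S^1$. Hence $b_1(L)=2$. When $n$ is even, both bundles are trivial and the Maslov class of $L$ vanishes.

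In each chart, translate the saucer $B_j$ upward until it lies above the zero section, carrying its arc along. By ($*$), this is a Legendrian regular homotopy with exactly one double point, which is transverse and occurs when the center of the lower sheet passes through $A$. The resulting sphere $\Lambda_1$ is a connected sum of three split standard unknots. It therefore bounds a Lagrangian disk, made of three disks and two $1$-handles.

We claim that the self-intersection index of this regular homotopy from $\Lambda_2$ to $\Lambda_1$ is zero. When $n$ is even, the index is the number of double points modulo $2$, which vanishes. When $n$ is odd, it is the signed count of double points. The two local pictures are identical, except that arcs of opposite Maslov parity induce opposite orientations on the meridians relative to $A$. So the two signs are opposite, which proves the claim.

Since $n\geq2$, Whitney's theorem shows that the regular homotopy can be deformed, with fixed endpoints, into a smooth isotopy \cite[Chapter 7]{CE}. Transporting the Legendrian tangent planes along this deformation shows that $\Lambda_1$ and $\Lambda_2$ are formally Legendrian isotopic.

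Let $\Lambda$ be the sphere given by Proposition \ref{prop:amalgam}. Concatenating the two concordances with the fillings of $\Lambda_1$ and $\Lambda_2$ shows that $\Lambda$ bounds a Lagrangian disk, and also an exact Lagrangian that is diffeomorphic to $L$ and has the same Maslov class. By Section \ref{subsec:surgery}, the disk gives a Liouville filling of $S^{2n+1}_{+1}(\Lambda)$, and the contact homology of this manifold is nonzero.
\end{proof}

\begin{thebibliography}{CGHS}

\bibitem[Avd]{Avd} R. Avdek, \emph{Combinatorial Reeb dynamics on punctured contact $3$-manifolds}, Geom. Topol. \textbf{27} (2023).

\bibitem[ALZ]{ALZ} R. Avdek, Y. Li, and Z. Zhou, \emph{Algebraic overtwistedness of contact $(+1)$-surgeries via augmented Floer theories}, arXiv:2610.19333.

\bibitem[BST]{BST} F. Bourgeois, J. Sabloff, and L. Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. \textbf{15} (2015).

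\bibitem[BC]{BC} J. Breen and A. Christian, \emph{Bypass moves in convex hypersurface theory}, arXiv:2410.04564.

\bibitem[CGHS]{CGHS} C. Cao, N. Gallup, K. Hayden, and J. Sabloff, \emph{Topologically distinct Lagrangian and symplectic fillings}, Math. Res. Lett. \textbf{21} (2014).

\bibitem[CM]{CM} R. Casals and E. Murphy, \emph{Legendrian fronts for affine varieties}, Duke Math. J. \textbf{168} (2019).

\bibitem[CMP]{CMP} R. Casals, E. Murphy, and F. Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, 2012.

\bibitem[CET]{CET} J. Conway, J. Etnyre, and B. Tosun, \emph{Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021).

\bibitem[DR]{DR} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. \textbf{14} (2016).

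\bibitem[DG]{DG} F. Ding and H. Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. \textbf{2} (2009).

\bibitem[Ekh]{Ekh} T. Ekholm, \emph{Non-loose Legendrian spheres with trivial contact homology DGA}, J. Topol. \textbf{9} (2016).

\bibitem[EGL]{EGL} Y. Eliashberg, S. Ganatra, and O. Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. (2020).

\bibitem[Gol]{Gol} M. Golla, \emph{Ozsv\'ath-Szab\'o invariants of contact surgeries}, Geom. Topol. \textbf{19} (2015).

\bibitem[Laz]{Laz} O. Lazarev, \emph{Maximal contact and symplectic structures}, J. Topol. \textbf{13} (2020).

\bibitem[LS04]{LS04} P. Lisca and A. Stipsicz, \emph{Ozsv\'ath-Szab\'o invariants and tight contact three-manifolds, I}, Geom. Topol. \textbf{8} (2004).

\bibitem[LS06]{LS06} P. Lisca and A. Stipsicz, \emph{Notes on contact Ozsv\'ath-Szab\'o invariants}, Pacific J. Math. \textbf{228} (2006).

\bibitem[Mur]{Mur} E. Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

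\bibitem[Ozb]{Ozb} B. Ozbagci, \emph{A note on contact surgery diagrams}, Internat. J. Math. \textbf{16} (2005).

\bibitem[Par]{Par} J. Pardon, \emph{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[Wu]{Wu} W.-T. Wu, \emph{On the isotopy of $C^r$-manifolds of dimension $n$ in Euclidean $(2n+1)$-space}, Sci. Record \textbf{2} (1958).

\end{thebibliography}

\end{document}
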